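\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,stmaryrd}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\bn}{\mathbf n}
\newcommand{\bw}{\mathbf w}
\newcommand{\sx}{\mathsf x}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\ini}{{\rm in}}
\newcommand{\jump}[1]{\llbracket#1\rrbracket}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
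\newtheorem{notation}{Notation}
\newtheorem{assumption}{Assumption}

\begin{document}

\title[Floating bodies with a moving contact line]{Floating bodies in shallow water: well-posedness of the moving contact line problem in one and two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a body with non-vertical walls floats on shallow water, the contact line is a free boundary governed by a fully nonlinear equation. Iguchi and Lannes solved this problem in horizontal dimension $d=1$, and later obtained a priori estimates for a fixed body when $d=2$. We prove local existence and uniqueness in both dimensions, for a freely floating body and irrotational data in $H^m$, for every integer $m>d/2+1$. There is no loss of derivatives, and the flow has to be subcritical only at the contact line and in the normal direction. We also show that irrotationality cannot be dropped when $d=2$ and $m\geq4$: some smooth rotational data, compatible at all orders, have no solution in $H^4$.
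\end{abstract}
\maketitle

\section{Introduction}
\subsection{General setting}
This article deals with a rigid body floating on shallow water. In the model of Lannes \cite{Lan}, the flow obeys the nonlinear shallow water equations, the surface is constrained to follow the hull under the body, and the pressure is the multiplier of this constraint. Unless the walls are vertical, the wetted region is unknown. Its boundary, the contact line, is not carried by the flow. It is located by the requirement that the surface meet the hull, so its velocity depends on first derivatives of the solution.

In horizontal dimension $d=1$, Iguchi and Lannes \cite{IL1} developed a theory of such fully nonlinear free boundary problems and deduced local well-posedness in $H^m$, $m\geq2$, for a freely floating body. When $d=2$, well-posedness is known for vertical walls: see \cite{Boc} for axisymmetric configurations and \cite{IL2} for a fixed body. For a moving contact line, the best result we know of is \cite{IL3}. It gives a priori estimates in $H^m$, $m\geq3$, for a fixed body and irrotational flows that are subcritical throughout the exterior region. Solutions are not constructed there.

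Theorem \ref{th1} below gives existence and uniqueness for $d=1,2$ and a freely floating body, at the same regularity as in \cite{IL1,IL3} and under a weaker subcriticality condition. It is then natural to ask whether vorticity can be allowed. Theorem \ref{th2} shows that it cannot for any $m\geq4$. The obstruction comes from particles that graze the contact line, and has no one-dimensional counterpart.

The proof of Theorem \ref{th1} has three ingredients.
\begin{itemize}
\item We estimate the trace of \emph{all} top order derivatives on the contact line. Multipliers and Rellich identities, which were used for this problem in \cite{IL3}, control part of the trace. The rest comes from an estimate in the elliptic region, in the spirit of \cite{Kre}. We can then differentiate along smooth fields that are only almost tangent to the contact line, and no good unknown is needed in the nonlinear estimates.
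\item The variation of the contact line decouples from the linearized equations up to a quadratic error. Smooth solutions are therefore given by a Nash--Moser scheme with approximate inverse, as in \cite{Zeh,Ham}.
\item The compatibility conditions are nonlocal. We approximate the data by moving the contact line to a nearby level set of the pressure, where the interior flow is already smooth.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{s2} presents the model and the results. A priori estimates are derived in Section \ref{s3} and smooth solutions are constructed in Section \ref{s4}. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{s5} and \ref{s6}.

\subsection{General notations}
- We write $\sx=(t,x)$ and $\partial=(\dt,\nabla)$. Vectors of $\R^{1+d}$ are identified with derivations, $\partial^k\phi$ is a symmetric tensor, and $G\cdot S$ is the contraction of two slots of $S$ with $G$.\\
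- The subscripts $\re$ and $\ri$ refer to the exterior and interior regions, and $\jump{u}=u_\re-u_\ri$. A formula without subscript holds on both sides.\\
- $\|\cdot\|$ is the $L^2$ norm on the regions where a function is defined, and $|\cdot|_\Gamma$ is the $L^2$ norm of its traces on the contact line.\\
- A function is \emph{flat} on a set if it vanishes there to infinite order.\\
- We put $m_0=d+1$. When $d=1$, terms involving $N^\perp$ are absent.

\section{Shallow water model with a freely floating body}\label{s2}
\subsection{Presentation of the equations}
We take gravity and density equal to $1$ and the atmospheric pressure equal to $0$. Let $D(x)$ be the depth at rest, $\zeta$ the surface elevation, $h=D+\zeta$, $v$ the velocity and $P$ the surface pressure. The wetted part of the hull projects onto a bounded open set $\cI(t)\subset\R^d$, with boundary $\Gamma(t)$ and exterior $\cE(t)$. The position of the body is described by $q(t)\in\R^L$, and $H(t,q,x)$ is the height of the hull above the bottom. The equations are
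\begin{gather}
\dt h+\nabla\cdot(hv)=0,\qquad \dt v+(v\cdot\nabla)v+\nabla(\zeta+P)=0\quad\mbox{off }\Gamma(t),\label{sw}\\
P=0\ \mbox{ in }\cE(t),\qquad h=H\ \mbox{ in }\cI(t),\qquad \jump{h}=\jump{P}=0,\ \jump{v}=0\ \mbox{ on }\Gamma(t),\label{mc}\\
\cM(q)\ddot q=F(t,q,\dot q)+\int_{\cI(t)}P\,\partial_qH\,{\rm d}x.\label{newton}
\end{gather}
For a free rigid body, $L=3$ if $d=1$ and $L=6$ if $d=2$, and \eqref{newton} is Newton's law in Lagrange's form. The case $L=0$ is that of a fixed body or a prescribed motion. From now on $H$ stands for $H(t,q(t),x)$, and $\dt H$ is the derivative of this function.

\begin{assumption}\label{ass}
The functions $D,H,\cM,F$ are smooth, and bounded together with all their derivatives. The matrix $\cM$ is symmetric, $H$ and $\cM$ are uniformly positive, and $H$ is constant for large $|x|$.
\end{assumption}

Only the values of $H,\cM,F$ near the initial configuration matter, so the global conditions on them are no restriction.

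\subsection{Reformulation of the equations}
For an irrotational flow, $v=\nabla\phi$ on $\R^d$ with $\dt\phi+\frac12|v|^2+\zeta+P=0$. Put
\[
B=H-D+\dt\phi+\tfrac12|\nabla\phi|^2,\qquad V=\dt+v\cdot\nabla,\qquad G_\re=V\otimes V-hI,\qquad G_\ri=-HI,
\]
where $I={\rm diag}(0,1,\ldots,1)$. Then $B_\re=H-h$ and $B_\ri=-P$, and \eqref{sw}--\eqref{newton} become
\begin{equation}\label{pot}
\begin{cases}
G_\re\cdot\partial^2\phi_\re=v\cdot\nabla D\ \mbox{ in }\cE(t),\qquad G_\ri\cdot\partial^2\phi_\ri=VH\ \mbox{ in }\cI(t),\\
\jump{\phi}=0,\quad\jump{\partial\phi}=0,\quad B=0\ \mbox{ on }\Gamma(t),\\
\cM\ddot q=F-\int_{\cI(t)}B\,\partial_qH.
\end{cases}
\end{equation}
Let $\Sigma$ be the surface swept by $\Gamma(t)$, $N$ the unit normal pointing into $\cE(t)$, and
\[
\sigma=-\frac{\dt B_\re}{\partial_NB_\re},\qquad \bn=(-\sigma,N),\qquad w=v\cdot N-\sigma,\qquad c=h-w^2,\qquad Z_0=V-wN.
\]
Thus $\sigma$ is the normal speed of $\Gamma(t)$, $Z_0$ is tangent to $\Sigma$, and $G_\re(\bn,\bn)=-c$. We say that the flow is \emph{nondegenerate} at a given time if
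\begin{equation}\label{nd}
\inf h>0,\qquad \partial_N(H-h_\re)\ne0\ \mbox{ and }\ w^2<h\ \mbox{ on }\Gamma.
\end{equation}
At $t=0$ this is a condition on the data, since $\dt h=-\nabla\cdot(hv)$. A \emph{classical solution} is a nondegenerate solution of \eqref{pot} such that $\Sigma$ is $C^1$, $q$ is $C^2$, $\phi_\re$ and $\phi_\ri$ are $C^2$ up to $\Sigma$, and $\partial\phi,\partial^2\phi\in L^\infty_t(L^2\cap L^\infty)$. It is \emph{smooth} if $\Sigma$ and $q$ are $C^\infty$ and all derivatives of $\partial\phi$ on each side are in $L^\infty_tL^2$.

\subsection{Local well-posedness}
\begin{theorem}\label{th1}
Let $d\in\{1,2\}$, let $m\geq d+1$ be an integer, and suppose that Assumption \ref{ass} holds. Let $\cI^\ini$ be a bounded open set with $C^1$ boundary $\Gamma^\ini$ and exterior $\cE^\ini$. If the data $(\zeta^\ini,v^\ini)\in H^m(\cE^\ini)$ and $(q^0,q^1)\in\R^{2L}$ are irrotational, satisfy \eqref{nd}, and are compatible up to order $m-1$ in the sense of Definition \ref{cc} below, then there exist $T>0$ and a unique classical solution on $[0,T]$ with these data. Moreover:
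\begin{enumerate}
\item[{\bf i.}] For $|\alpha|\leq m$, the functions $1_{\cE(t)}\partial^\alpha(\zeta,v)$ and $1_{\cI(t)}\partial^\alpha v$ belong to $C([0,T];L^2(\R^d))$, and $q\in H^{m+2}(0,T)$.
\item[{\bf ii.}] $\Gamma(t)$ is the normal graph, over a fixed smooth boundary $\underline\Gamma$, of a function in $H^m((0,T)\times\underline\Gamma)$. The trace of $(\zeta,v)$ on $\Sigma$ belongs to the same space.
\end{enumerate}
\end{theorem}

\begin{remark}
Even for $d=1$, condition \eqref{nd} is weaker than the hypotheses of \cite{IL1}, which include $|v|^2<h$ in the whole exterior region. On the other hand, we take the hull to be smooth, whereas \cite{IL1,IL3} allow finite regularity.
\end{remark}

\begin{theorem}\label{th2}
Let $d=2$. There exist a bottom, a fixed body, and rotational data with the following properties. The data satisfy \eqref{nd}, $\Gamma^\ini$ is a circle, and $(\zeta^\ini,v^\ini)$ is $H^\infty$ on each side. They are compatible at all orders, in the sense that \eqref{sw}--\eqref{mc} can be solved up to errors that are flat at $t=0$. Yet for no $T>0$ do these equations have a solution with $\Sigma$ of class $C^1$ and $\partial^\alpha(\zeta,v)\in L^\infty(0,T;L^2)$ on each side for $|\alpha|\leq4$.
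\end{theorem}

For integers $m>d/2+1$, the only case not decided by these theorems is that of rotational flows with $d=2$ and $m=3$. We leave it open.

\subsubsection{Compatibility conditions}
Write $v^\ini=\nabla\phi_\re^0$ and $\phi_\re^1=-\zeta^\ini-\frac12|v^\ini|^2$. The exterior equation determines $\phi_\re^k\in H^{m+1-k}(\cE^\ini)$ for $2\leq k\leq m+1$, where $\phi^k$ stands for $\dt^k\phi$ at $t=0$. Time derivatives of the integral in \eqref{pot} are computed from
\begin{equation}\label{transp}
\frac{\rm d}{{\rm d}t}\int_{\cI}a=\int_{\cI}\dt a+\int_\Gamma\sigma a,\qquad
\frac{\rm d}{{\rm d}t}\int_\Gamma a=\int_\Gamma(\dt a+\sigma\partial_Na+\sigma a\nabla\cdot N),
\end{equation}
with $N$ and $\sigma$ extended by means of the level sets of $B_\ri$.

\begin{definition}\label{cc}
The data are compatible up to order $m-1$ if there are $\phi_\ri^k\in H^{m+1-k}(\cI^\ini)$, $0\leq k\leq m$, and $q^k\in\R^L$, $2\leq k\leq m+1$, which, substituted for the time derivatives at $t=0$, have the following properties.
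\begin{enumerate}
\item[{\bf i.}] The interior equation holds with its first $m$ time derivatives.
\item[{\bf ii.}] At almost every $\sx_0\in\{0\}\times\Gamma^\ini$, the Taylor polynomials of degree $m$ formed with the traces satisfy $\jump{\phi}=B_\re=0$ at $\sx_0$, for a suitable choice of additive constants in $\phi_\re^0$, and $\jump{\partial\phi}=O(|\sx-\sx_0|^m)$ on the surface $\{B_\re=0\}$.
\item[{\bf iii.}] Newton's law holds with its first $m-1$ time derivatives.
\end{enumerate}
\end{definition}

Point {\bf ii} is the usual requirement that the conditions on $\Gamma(t)$ may be differentiated $m-1$ times along $\Sigma$.

\section{A priori estimates}\label{s3}
In this section we consider smooth solutions of \eqref{pot}, with $F$ replaced by $F+f(t)$ for a smooth function $f$. We put
\begin{gather*}
\cN_m^2=\sum_{k=1}^{m}\|\partial^k\phi\|^2+\|\partial^{m+1}\phi_\re\|^2+\|\nabla\partial^m\phi_\ri\|^2+\sum_{k=0}^{m+1}|q^{(k)}|^2,\qquad
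\cT_m=|\partial^{m+1}\phi|_\Gamma.
\end{gather*}

The \emph{state} at time $t$ consists of $t,q,\dot q,D,\Gamma(t),\partial\phi_\re,\partial^2\phi_\re$. Fix a nondegenerate reference state, with a $C^1$ contact line and with $\partial\phi_\re,\partial^2\phi_\re$ bounded and uniformly continuous. Another state is \emph{$\delta$-close} to it if $(t,q,\dot q)$ differs by at most $\delta$, $D$ differs by at most $\delta$ in $C^1$, and the following holds: some diffeomorphism, $\delta$-close to the identity in $C^1$, maps one exterior region onto the other, and after composition with it $\partial\phi_\re$ and $\partial^2\phi_\re$ differ uniformly by at most $\delta$. For small $\delta$, condition \eqref{nd} and the Sobolev and trace inequalities then hold uniformly.

If moreover $\cN_{m_0}\leq K$, then $\partial^3\phi_\re$ is bounded in $L^\infty_tL^8$ if $d=2$, and in $L^\infty_tL^2$ if $d=1$. Morrey's inequality, and a comparison of averages on balls of radius $|t-t'|$, show that
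\begin{equation}\label{holder}
\partial^2\phi_\re\mbox{ and }\bn\mbox{ are H\"older continuous in }(t,x),\mbox{ with norm }C(K).
\end{equation}
The exponent is $3/4$ if $d=2$ and $1/2$ if $d=1$. In particular the state moves by at most $C(K)|t-t'|^{1/2}$ between two nearby times.

\begin{proposition}\label{apriori}
Let $m\geq m_0$. There are $\delta,C_0>0$, depending on $m$ and on the reference state, with the following property. If a smooth solution is $\delta$-close to this state on $[t_1,t_2]$ and $\cN_{\max(m-1,m_0)}\leq K$ there, then
\[
\cN_m(t_2)^2+\int_{t_1}^{t_2}\cT_m^2\leq C_0\,\cN_m(t_1)^2+C(K)\int_{t_1}^{t_2}\bigl(1+\cN_m^2+|f^{(m)}|^2\bigr).
\]
The constants are uniform when $D$ ranges over a bounded subset of $C_b^\infty$.
\end{proposition}

\subsection{Jump relations}
\begin{notation}
A \emph{term of weight $r$} is a finite sum of products $a\prod_j\partial^{2+l_j}\phi$ with $l_j\geq1$ and $\sum l_j\leq r$. Here $a$ is a smooth function of $\sx$, of $q,\ldots,q^{(r+1)}$, and of the first and second derivatives of $\phi$, defined near nondegenerate values. Differentiation raises the weight by one. We write $\cR_k$ for a term of weight $k-2$ containing no derivative of order $k$. Finally, $\Pi$ is the orthogonal projector of $\R^{1+d}$ onto $\bn^\perp$.
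\end{notation}

If $G(\bn,\bn)\ne0$, every symmetric $k$-tensor $S$ satisfies
\begin{equation}\label{tensor}
|S|\leq C\bigl(|\Pi^{\otimes(k-1)}S|+|G\cdot S|\bigr).
\end{equation}
Indeed, the first term controls the components with at most one normal slot. The second expresses a component with $j\geq2$ normal slots through components with fewer.

\begin{lemma}\label{jets}
Let $k\geq2$. Suppose that $\phi_\re,\phi_\ri$ are smooth near $\sx_0$ and solve the first line of \eqref{pot} up to $O(|\sx-\sx_0|^{k-1})$. Suppose also that $B_\re=0$ and \eqref{nd} hold at $\sx_0$, and that $\jump{\partial\phi}=O(|\sx-\sx_0|^k)$ on $\{B_\re=0\}$. Then, at $\sx_0$:
\begin{enumerate}
\item[{\bf i.}] $\partial B_\ri=(c/h)\,\partial B_\re$.
\item[{\bf ii.}] $\partial^k\phi_\re$ is given by a universal term of weight $k-2$ in $\phi_\ri$, and conversely.
\item[{\bf iii.}] If $k\geq3$, if $Z_1,\ldots,Z_{k-1}\in\bn^\perp$ and $\xi=\partial^k\phi(Z_1,\ldots,Z_{k-1},\cdot)$, then
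\[
\jump{\xi}=\frac wc(V\cdot\xi_\ri)\,\bn+\cR_k,\qquad |\partial^k\phi|\leq C|\Pi^{\otimes(k-1)}\partial^k\phi|+|\cR_k|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Tangential derivatives of $\jump{\partial\phi}$ vanish, so $\jump{\partial^2\phi}=a\,\bn\otimes\bn$. Hence $\jump{\partial B}=aw\bn$, and $\partial B=b\bn$ on each side with $b_\re=b_\ri+aw$. The two equations give $G_\re\cdot\jump{\partial^2\phi}=-VB_\ri$, that is, $a=wb_\ri/c$. This proves {\bf i}, and {\bf ii} for $k=2$. It also shows that the surfaces $\{B_\re=0\}$ and $\{B_\ri=0\}$ can be exchanged in the hypothesis.

Let $k\geq3$. Extend the $Z_j$ by projecting them onto the tangent spaces of the level sets of $B_\ri$. For any function $u$,
\[
Z_1\cdots Z_{k-1}u=\partial^{k-1}u(Z_1,\ldots,Z_{k-1})+\Lambda\cdot\partial u+\sum_{1<j<k-1}\Lambda_j\cdot\partial^ju,
\]
where $\Lambda$ has weight $k-2$ and $\Lambda_j$ has weight $k-1-j$. The left-hand side vanishes at $\sx_0$ for $u=B_\ri$ and for $u=\jump{\partial\phi}$. This gives
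\[
V\cdot\xi_\ri+b_\ri\,\Lambda\cdot\bn=\cR_k,\qquad \jump{\xi}+a(\Lambda\cdot\bn)\bn=\cR_k,
\]
whence the first relation in {\bf iii}. The differentiated equations give $G\cdot\partial^k\phi=\cR_k$, so \eqref{tensor} yields the second. The injective linear map in \eqref{tensor} has a smooth left inverse, so {\bf ii} follows by induction on $k$. For the converse, use the level sets of $B_\re$.
\end{proof}

\begin{lemma}\label{lot}
Under the hypotheses of Proposition \ref{apriori},
\begin{gather}
|\cR_{m+1}|_\Gamma+\|G\cdot\partial^2\partial^\alpha\phi\|\leq C(K)(1+\cN_m)\qquad(|\alpha|=m),\label{prod}\\
\|\dt^{m+1}\phi_\ri\|+|q^{(m+2)}|\leq C(K)\bigl(1+\cN_m+\cT_m+|f^{(m)}|\bigr).\label{added}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{jets} {\bf ii}, the trace of $\cR_{m+1}$ can be written with $\phi_\re$ alone. Its factors have order at most $m$, so they lie in $H^1$, and thus in every $L^p$, $2\leq p<\infty$, both in $\cE(t)$ and on $\Gamma(t)$. Their norms are at most $C(K)$, except for factors of order $m$ when $m>m_0$, whose norms are at most $C\cN_m$. If $m\geq4$, a product contains at most one factor of order $m$. In the remaining case $d=1$, $m=3$, we use $\|\partial^3\phi_\re\|_{L^\infty}^2\leq C\cN_2\cN_3$. The function $G_\re\cdot\partial^2\partial^\alpha\phi_\re$ has weight $m-1$ and is treated in the same way, a factor of order $m+1$ being multiplied only by bounded ones. The interior equation is linear in $\phi_\ri$ and contains only space derivatives of it. This proves \eqref{prod}.

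Let $\mathcal L=-\nabla\cdot H\nabla$ and $u=\dt^{m+1}\phi_\ri$. Then
\[
\mathcal Lu=\partial_qH\cdot q^{(m+2)}+g,\qquad \|g\|_{H^{-1}(\cI)}\leq C(K)(1+\cN_m).
\]
Write $u=u_0+u_1+\sum_jq_j^{(m+2)}\omega_j$, where $\mathcal Lu_0=0$, $\mathcal Lu_1=g$, $\mathcal L\omega_j=\partial_{q_j}H$ and $u_1,\omega_j\in H_0^1(\cI)$. Let $\varrho\geq0$ solve $\mathcal L\varrho=1$ with $\varrho=0$ on $\Gamma$. By \eqref{holder} and the $C^{1,\alpha}$ estimates for the Dirichlet problem \cite[\S8.11]{GT}, $|\nabla\varrho|\leq C(K)$. Since $\mathcal L(u_0^2)\leq0$, Green's formula gives
\[
\|u_0\|^2\leq\int_\Gamma u^2H|\partial_N\varrho|\leq C(K)\cT_m^2.
\]
Now differentiate Newton's law $m$ times. As $B=0$ on $\Gamma$, the boundary integrands produced by \eqref{transp} have weight $m-2$. Hence
\[
\cM q^{(m+2)}+\int_\cI u\,\partial_qH=f^{(m)}+O\bigl(C(K)(1+\cN_m)\bigr).
\]
The added mass matrix $\int\omega_j\partial_{q_l}H=\int H\nabla\omega_j\cdot\nabla\omega_l$ is nonnegative, as in \cite{Lan,IL1}. So we can solve for $q^{(m+2)}$, and \eqref{added} follows.
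\end{proof}

\subsection{Linear estimates}
Let $\eps>0$ be small, and take $\delta$ small in terms of $\eps$. Below, $C$ depends only on the reference state and on $m$, while $C_*$ may also depend on $\eps$ and $K$.

Fix a small $\kappa>0$ and consider, on the reference contact line, the vectors
\begin{equation}\label{X}
X_\re=Z_0+\kappa N,\qquad X_\ri=(1+\kappa w/c)Z_0+\kappa N.
\end{equation}
We extend them continuously so that $X_\ri^0\geq\frac12$, and so that $X_\re=V+b\cdot\nabla$ with $|b|^2\leq h-1/C$. This is possible by \eqref{nd}, taking $b=0$ away from the contact line. We then replace them by smooth fields within distance $\eps$, independent of $t$ and with $X_\re^0=1$. For a pair $\psi=(\psi_\re,\psi_\ri)$ of $H^\infty$ functions, put
\[
J^\mu=G^{\mu\nu}\partial_\nu\psi\,X\psi-\tfrac12X^\mu G(\partial\psi,\partial\psi),\qquad e(\psi)=\int_{\cE(t)\cup\cI(t)}(J^0+\psi^2).
\]
We have
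\[
J_\re^0=\tfrac12(V\psi)^2+V\psi\,b\cdot\nabla\psi+\tfrac12h|\nabla\psi|^2,\qquad J^0_\ri=\tfrac12X_\ri^0H|\nabla\psi|^2.
\]
Hence $e$ is equivalent to $\|\psi\|^2+\|\nabla\psi\|^2+\|\dt\psi_\re\|^2$, uniformly in $\eps$. Finally, put
\[
\fr^2=e+\|G\cdot\partial^2\psi\|^2,\qquad \tau=Z_0\psi_\re,\qquad \fd=\Bigl|\jump{\partial\psi}-\frac wc(V\psi_\ri)\bn\Bigr|.
\]

\begin{proposition}\label{linear}
If $\cN_{m_0}\leq K$ on $[t_1,t_2]$, then
\begin{gather}
\frac{{\rm d}e}{{\rm d}t}+\frac\kappa2|\tau|_\Gamma^2\leq C\eps|\partial\psi|_\Gamma^2+C|\fd|_\Gamma|\partial\psi|_\Gamma+C_*\fr\bigl(\fr+\|\dt\psi_\ri\|\bigr),\label{E}\\
\int_{t_1}^{t_2}|\partial\psi|_\Gamma^2\leq C\bigl(e(t_1)+e(t_2)\bigr)+\int_{t_1}^{t_2}\bigl(C|\tau|_\Gamma^2+C|\fd|_\Gamma^2+C_*\fr^2\bigr).\label{T}
\end{gather}
\end{proposition}

\begin{proof}
\step1 The divergence of $J$ is $(G\cdot\partial^2\psi)X\psi$ plus a quadratic form in $\partial\psi$ with coefficients bounded by $C_*$. In the interior it is at most linear in $\dt\psi$. Hence
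\[
\frac{{\rm d}e}{{\rm d}t}\leq\int_\Gamma\jump{J}\cdot\bn+C_*\fr(\fr+\|\dt\psi_\ri\|).
\]
Put $\nu=\partial_N\psi$, $\eta=N^\perp\cdot\nabla\psi$ and $p=G(\bn,\partial\psi)$, so that
\begin{equation}\label{p}
p_\re=w\tau-c\nu_\re,\qquad p_\ri=-h\nu_\ri.
\end{equation}
Suppose first that $\fd=0$ and that \eqref{X} holds exactly. Then $Z_0\psi$, $\eta$ and $p$ have no jump, and
\begin{align*}
J_\re\cdot\bn&=p\tau-\tfrac\kappa2(c\nu_\re^2+\tau^2-h\eta^2),\\
J_\ri\cdot\bn&=(1+\kappa w/c)p\tau-\tfrac\kappa2(h\nu_\ri^2-h\eta^2).
\end{align*}
By \eqref{p}, the difference is
\[
\jump{J}\cdot\bn=-\frac\kappa{2c}\Bigl(h\tau^2+\frac{w^2}hp^2\Bigr)\leq-\frac\kappa2\tau^2.
\]
In general there is an error $O(\eps|\partial\psi|^2+\fd|\partial\psi|)$. This proves \eqref{E}.

\step2 Use the same divergence identity in $\cI(t)$, with $X$ a fixed smooth spatial field such that $X\cdot N\geq\frac12$. This is Rellich's identity, and it gives $|\nu_\ri|_\Gamma\leq C|\eta_\ri|_\Gamma+C_*\fr$. The jumps of $Z_0\psi,\eta,p$ are $O(\fd)$, so \eqref{p} yields
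\begin{equation}\label{rellich}
|\partial\psi|_\Gamma\leq C\bigl(|\tau|_\Gamma+|\eta_\re|_\Gamma+|\fd|_\Gamma\bigr)+C_*\fr.
\end{equation}
This proves \eqref{T} if $d=1$. It remains to estimate $\eta_\re$ when $d=2$.

\step3 Near a point of the reference contact line, make a rotation and a Galilean change of frame so that $Z_0=\dt$ and $N=(0,1)$ at this point. Write $\Sigma$ as $x_2=\gamma(t,x_1)$, and use the coordinates $(t,y,z)=(t,x_1,x_2-\gamma)$. Let $u=\vartheta\psi$, where $\vartheta$ is a cut-off function supported in a small neighborhood of the point. On both sides of $z=0$,
\[
\partial_a(g^{ab}\partial_bu)=\mathfrak f,\qquad\|\mathfrak f\|\leq C_*\fr,
\]
where $g$ is the transform of $G$, and $g^{0b}=0$ for $z<0$. The spatial block of $-g$ is uniformly positive, being close to ${\rm diag}(h,c)$ or ${\rm diag}(h,h)$. By \eqref{holder}, $g$ is $C^{3/4}$ in $(t,y)$ with norm $C_*$. We extend $g$ to each half-space with the same properties.

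Let $\theta$ be an even cut-off function with $0\leq\theta\leq1$, equal to $1$ on $[-\mu/2,\mu/2]$ and supported in $[-\mu,\mu]$. Let $(\omega,k)$ be dual to $(t,y)$, and let $\Theta$ and $\Lambda$ be the multipliers with symbols $\theta(\omega/k)$ and $|k|^{1/2}\theta(\omega/k)$. Put
\[
\widetilde u=1_{[t_1,t_2]}u,\quad \xi=1_{[t_1,t_2]}\partial u,\quad U=\Lambda\widetilde u,\quad\Psi=\Lambda U,\quad \bar e=e(t_1)+e(t_2).
\]
Norms are now taken in space-time. We have $|\omega|\leq\mu|k|$ on the spectrum of $U$, and $\xi-\partial\widetilde u$ consists of the masses $\pm u(t_j)\delta_{t_j}$. Plancherel's theorem, the Cauchy--Schwarz inequality in $\omega$ and the trace theorem therefore give
\begin{gather*}
\|\dt U\|\leq\mu\|\partial_yU\|,\qquad\|\Lambda\xi-\partial U\|^2\leq C\bar e,\qquad \|\Psi\|\leq\|\xi_y\|,\\
\sup_t\|\Psi(t)\|_{L^2_{y,z}}+|\Psi|_{L^2(z=0)}+|\Theta\xi_y|_{L^2(z=0)}\leq C\|\nabla U\|.
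\end{gather*}
The symbol of $\Lambda$ is homogeneous of degree $1/2$ and smooth away from $0$. The kernel of $[\Lambda,g]$ is thus bounded, at distance $s$ from the diagonal, by $C_*s^{-5/2}\min(s^{3/4},1)$. This is integrable on $\R^2$, so $\|[\Lambda,g]\xi\|^2\leq C_*\int\fr^2$.

Multiply the equation by $\Psi$ and integrate over $t_1<t<t_2$:
\[
-\langle g\xi,\partial\Psi\rangle=\langle\mathfrak f,\Psi\rangle-\Bigl[\int g^{0b}\partial_bu\,\Psi\Bigr]_{t_1}^{t_2}+\int_{z=0}\jump{g^{zb}\xi_b\Psi}.
\]
The left-hand side is $-\langle g\Lambda\xi+[\Lambda,g]\xi,\partial U\rangle$. If $\mu$ is small in terms of the ellipticity constants, it is at least
\[
C^{-1}\|\nabla U\|^2-C\bar e-C_*\int\fr^2.
\]
On the right, the jumps of $g^{zb}\xi_b$ and $\xi_y$ are $O(\fd+|\psi|)$, and $|\jump{\Psi}|_{L^2}\leq|\jump{\xi_y}|_{L^2}$. Since $|\psi|_\Gamma\leq C\fr$, we obtain $\|\nabla U\|^2\leq C\mathcal A$, where
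\[
\mathcal A=\bar e+\int_{t_1}^{t_2}\bigl(|\fd|_\Gamma^2+(|\fd|_\Gamma+\fr)|\partial\psi|_\Gamma+C_*\fr^2\bigr).
\]
This controls $\Theta\xi_y$ on $z=0$.

On the support of $1-\theta$ we have $|\omega|\geq\mu|k|/2$, and we write $\widehat\xi_y=(k/\omega)\widehat{\dt\widetilde u}$. Since $\int_{|\omega|\geq\mu|k|/2}k^2\omega^{-2}{\rm d}\omega\leq C|k|$, the two masses contribute at most $C|u(t_j)|^2_{H^{1/2}}\leq C\bar e$. Altogether, on the exterior side of $z=0$,
\[
\int|\vartheta\partial_y\psi|^2\leq 16\mu^{-2}\int|\vartheta\dt\psi|^2+C\mathcal A.
\]
There $\dt=Z_0+o(1)\partial_y$ as the neighborhood shrinks, while $\mu$ stays fixed. So $\dt\psi$ can be replaced by $\tau$, at the cost of a larger constant. Summing over a finite covering, and using \eqref{rellich} and Young's inequality, we get \eqref{T}.
\end{proof}

\subsection{Proof of Proposition \ref{apriori}}
Let $\widehat\bn$ be a continuous unit extension of $\bn/|\bn|$ from the reference contact line. Put $\Pi_*={\rm Id}-\vartheta\,\widehat\bn\otimes\widehat\bn$, where $0\leq\vartheta\leq1$ equals $1$ on this line and is supported where $\widehat\bn$ is noncharacteristic for $G_\re$ and $G_\ri$. Choose a smooth positive definite matrix $\Pi_\eps(x)$ within distance $\eps$ of $\Pi_*$ and constant for large $|x|$. Then \eqref{tensor} holds at every point with $\Pi_\eps$ in place of $\Pi$, uniformly for small $\eps$.

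Let $\psi_\beta$ be the components of $\Pi_\eps^{\otimes m}\partial^m\phi$, and put $E=\sum_\beta e(\psi_\beta)$. Since $\Pi_\eps=\Pi+O(\eps)$ on $\Sigma$, Lemma \ref{jets} {\bf iii} and Lemma \ref{lot} give
\begin{gather*}
|\fd_\beta|_\Gamma\leq C\eps\cT_m+C_*(1+\cN_m),\qquad \fr_\beta\leq C_*(1+\cN_m),\\
|\partial\psi_\beta|_\Gamma\leq C\cT_m+C_*\cN_m,\qquad \cT_m\leq C\sum_\beta|\partial\psi_\beta|_\Gamma+C_*(1+\cN_m).
\end{gather*}
Moreover, \eqref{added} controls $\dt\psi_{\beta,\ri}$. With $\mathcal S=\int_{t_1}^{t_2}(1+\cN_m^2+|f^{(m)}|^2)$, Proposition \ref{linear} and Young's inequality yield
\begin{gather}
E(t_2)+\frac\kappa2\sum_\beta\int|\tau_\beta|_\Gamma^2\leq E(t_1)+C\eps\int\cT_m^2+C_*\mathcal S,\label{sharp}\\
\int\cT_m^2\leq C\Bigl(E(t_1)+E(t_2)+\sum_\beta\int|\tau_\beta|^2_\Gamma+\eps^2\int\cT_m^2\Bigr)+C_*\mathcal S.\nonumber
\end{gather}
Fixing $\eps$ small, we get $E(t_2)+\int\cT_m^2\leq CE(t_1)+C_*\mathcal S$.

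Since $\Pi_\eps$ is invertible, $E$ is equivalent to $\|\partial^m\phi\|^2+\|\partial^{m+1}\phi_\re\|^2+\|\nabla\partial^m\phi_\ri\|^2$, with constants independent of $K$. The time derivative of the other terms in $\cN_m^2$ is at most $C(K)\cN_m(\cN_m+|q^{(m+2)}|)$, and we conclude with \eqref{added}. \qed

\section{Construction of smooth solutions}\label{s4}
An \emph{approximate solution} is a smooth nondegenerate $(\Sigma,\phi_\re,\phi_\ri,q)$, defined for small $t\geq0$ with $\partial\phi\in H^\infty$ on each side, which satisfies \eqref{pot} up to errors that are flat at $t=0$.

\begin{proposition}\label{smooth}
For every approximate solution there is a smooth solution, on some interval $[0,T]$, with the same Taylor series at $t=0$.
\end{proposition}

\begin{proof}
\step1 \emph{The nonlinear map.} Let $\varphi^{\rm a}$ be the flow of a smooth field equal to $v-\vartheta wN$ in the exterior, where $\vartheta$ is a cut-off function equal to $1$ on $\Sigma$. It maps $\Gamma(0)$ onto $\Gamma(t)$. We seek a diffeomorphism $\varphi(t,\cdot)$ of $\R^d$, the functions $\phi_\re\circ\varphi$ and $\phi_\ri\circ\varphi$ on the fixed regions $\cE(0)$ and $\cI(0)$, and $q$. We write them as those of the approximate solution plus a perturbation $u$ that vanishes for $t<0$. We denote by $\|\cdot\|_s$ the space-time $H^s$ norms on $t<T$; all constants below are independent of small $T$. If $u$ is small, $\bw=v-\dt\varphi$ satisfies $|\bw|^2\leq h-1/C$ in the exterior.

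Let $\mathcal J=(h,hv)$, let $\widehat{\mathcal J}$ be its Piola transform by $(t,\varphi)$, and let $\underline N$ be the normal to $\Gamma(0)$. Define $\Phi(u)=(R_1,\ldots,R_5)$ by
\begin{gather*}
R_1=\dv_{t,x}\widehat{\mathcal J}\ \mbox{ on each side},\qquad R_5=\cM\ddot q-F+\int_{\cI(t)}B_\ri\partial_qH,\\
R_2=\jump{\phi},\qquad R_3=\jump{\widehat{\mathcal J}}\cdot(0,\underline N),\qquad R_4=B_\re\qquad\mbox{on }\Gamma(0).
\end{gather*}
Up to a positive factor, $R_3=H\jump{\partial_N\phi}-R_4(\bw_\re\cdot N)$, where $N$ is the normal to $\Gamma(t)$. Hence $\jump{\partial\phi}$, $\jump{\mathcal J}$ and the trace of $B_\ri$ are smooth linear combinations of $R_3$, $R_4$ and the derivatives of $R_2$. In particular, $\Phi(u)=0$ is equivalent to \eqref{pot}. Also $\|\Phi(0)\|_0\to0$ as $T\to0$.

\step2 \emph{Linearization.} Let $Y,\psi,r$ be the variation of $\varphi$, the Eulerian variation of $\phi$, and the variation of $q$. The Eulerian variation of $\mathcal J$ is
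\[
\dot{\mathcal J}=\dot hV+(0,h\nabla\psi),\qquad \dot h_\re=-V\psi,\qquad\dot h_\ri=\partial_qH\cdot r.
\]
The variation of $\widehat{\mathcal J}$ is the Piola transform of
\[
\dot{\mathcal J}^\mu+Y^\mu\dv\mathcal J+\partial_\nu(Y^\nu\mathcal J^\mu-\mathcal J^\nu Y^\mu).
\]
The last term is divergence free, and its normal component involves only tangential derivatives. The field $Y$ enters the variations of $R_2$ and $R_5$ through $Y\cdot\jump{\nabla\phi}$ and $\int_\Gamma B_\ri\partial_qH\,Y\cdot N$. By Step 1, all the terms containing $Y$ in the variations of $R_1,R_2,R_3,R_5$ are therefore bilinear in $Y$ and $\Phi(u)$.

We drop these terms and ask that what remains be equal to $-R_1,-R_2,-R_3,-R_5$. This is a linear problem for $U=(\psi,r)$ alone. Once it is solved, we set
\[
Y=-(R_4+V\psi_\re+\partial_qH\cdot r)\frac{\nabla B_\re}{|\nabla B_\re|^2}\quad\mbox{on }\Gamma(0),
\]
extend $Y$ along the normals, and cut it off. The variation of $R_4$ is then $-R_4$. We denote by $\dot u$ the resulting variation of $u$.

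\step3 \emph{The linear problem.} After subtracting a lifting of $R_2$, we have $\jump{\psi}=0$. Let $\cV=H^1(\R^d)\times\R^L$, and let $\cH=L^2(\cE(0))\times\R^L$, into which $\cV$ maps by restriction. Write $j=\det\nabla\varphi$, and keep $\nabla$ for the Eulerian gradient. The weak form of the problem is
\begin{equation}\label{weak}
\frac{\rm d}{{\rm d}t}(\mathsf M\dt U+\mathsf CU,U')_\cH-(\dt U,\mathsf CU')_\cH+a(U,U')+(\mathsf E\dot r+\mathsf E'r)\cdot r'=\langle\mathsf F,U'\rangle
\end{equation}
for all $U'=(\psi',r')\in\cV$. Here $\mathsf E,\mathsf E'$ are matrices, $\mathsf F$ collects the data, and
\begin{gather*}
\mathsf M={\rm diag}(j,\cM),\qquad \mathsf CU=\Bigl(j\bw\cdot\nabla\psi,\int_{\cI(0)}j\psi\,\partial_qH\Bigr),\\
a(U,U')=\int jh\nabla\psi\cdot\nabla\psi'-\int_{\cE(0)}j(\bw\cdot\nabla\psi)(\bw\cdot\nabla\psi')+l(r,\psi')+l(r',\psi),\\
l(r,\psi)=r\cdot\int_{\cI(0)}\bigl(j\partial_qH\,\bw\cdot\nabla\psi-\psi\,\dt(j\partial_qH)\bigr).
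\end{gather*}
The operator $\mathsf M$ is coercive on $\cH$, and $\mathsf C:\cV\to\cH$ is bounded. The form $a$ is symmetric and, by Poincar\'e's inequality, $a(U,U)+C|U|_\cH^2\geq C^{-1}\|U\|_\cV^2$.

We use Galerkin's method with the spaces spanned by Hermite functions and $\R^L$, on which $|\cdot|_\cH$ is a norm. When $U'=\dt U$, the two terms containing $\mathsf C\dt U$ cancel. For a right-hand side $\langle\mathsf F,U'\rangle+(\mathsf G,U')_\cH$, an integration by parts in time gives
\begin{equation}\label{gal}
|\dt U(t)|_\cH^2+\|U(t)\|_\cV^2\leq C\int_0^t\bigl(\|\mathsf F\|_{\cV'}^2+\|\dt\mathsf F\|_{\cV'}^2+|\mathsf G|_\cH^2\bigr).
\end{equation}

Let $\ell_0$ be a fixed large integer and $\lambda\geq1$. Suppose that $\|u\|_{\ell_0+k}\leq C\lambda^k$ for $0\leq k\leq s+3$. By Moser's inequalities, the derivatives of order $k+2$ of the coefficients are $O(\lambda^k)$ in $L^\infty$, and the data are $O(\lambda^k)$ in $H^{k+3}$. Put $e_k=|\dt^{k+1}U|_\cH+\|\dt^kU\|_\cV$ and differentiate \eqref{weak} $k$ times. We place the commutators coming from the second and third terms in $\mathsf F$, and the others in $\mathsf G$. Then \eqref{gal} gives
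\[
e_k(t)^2\leq C\lambda^{2k}+C\sum_{i\leq k}\lambda^{2(k-i)}\int_0^te_i^2,
\]
so that $e_k\leq C\lambda^k$. In the limit we obtain a solution which is smooth in time and vanishes for $t<0$.

At fixed time, $\dt^k\psi$ solves a uniformly elliptic transmission problem across the smooth interface $\Gamma(0)$. Its $H^{i+2}$ norm on each side is controlled by $\|\dt^{k+2}\psi_\re\|_{H^i}$, $\|\dt^{k+1}\psi\|_{H^{i+1}}$, the data, and commutators in which each further derivative of a coefficient costs a factor $\lambda$. Induction on $i$, and on $k$ for each $i$, gives $\|\dt^k\psi\|_{H^{i+1}}\leq C\lambda^{k+i}$. Hence $\|\dot u\|_s\leq C\lambda^{s+3}$.

Take $\ell=\ell_0+3$ and $\lambda^{s+3}=1+\|u\|_{s+\ell}$, which is admissible by interpolation. Using also the linearity in the data, Step 2 and Taylor's formula, we get for $\|u\|_\ell$ and $\|u'\|_\ell$ small
\begin{equation}\label{tame}
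\begin{gathered}
\|\dot u\|_s+\|\Phi(u)\|_s\leq C_s(1+\|u\|_{s+\ell}),\qquad\|\dot u\|_0\leq C\|\Phi(u)\|_\ell,\\
\|\Phi(u+u')\|_0\leq C\bigl(\|\Phi(u)\|_\ell\|\dot u\|_\ell+\|u'-\dot u\|_\ell+\|u'\|_\ell^2\bigr).
\end{gathered}
\end{equation}

\step4 \emph{Iteration.} We follow \cite{SR}. Let $s=40\ell(\ell+1)$. Define $S_\theta$ by extending in space and convolving, at scale $1/\theta$, with a test function supported in $t>0$, of integral one and with $s$ vanishing moments. It preserves vanishing for $t<0$, and
\[
\|S_\theta u\|_{s'+\ell}\leq C_{s'}\theta^\ell\|u\|_{s'},\qquad\|u-S_\theta u\|_\ell\leq C\theta^{\ell-s}\|u\|_s,\qquad \|S_\theta u\|_\ell\leq C\|u\|_\ell.
\]
Put $u_0=0$, $u_{k+1}=u_k+S_{\theta_k}\dot u_k$ and $\theta_{k+1}=\theta_k^{3/2}$. We take $\theta_0$ large and then $T$ small, and claim that
\[
1+\|u_k\|_{s+\ell}\leq\theta_k^{2\ell+1},\qquad\|\Phi(u_k)\|_0\leq\theta_k^{-1}.
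\]
If this holds at rank $k$, interpolation and \eqref{tame} give $\|\Phi(u_k)\|_\ell\leq C\theta_k^{-19/20}$, and then $\|\dot u_k\|_\ell\leq C\theta_k^{-9/10}$. So $\|u_{k+1}\|_\ell$ stays small, and
\[
1+\|u_{k+1}\|_{s+\ell}\leq C\theta_k^{3\ell+1},\qquad\|\Phi(u_{k+1})\|_0\leq C\theta_k^{-9/5}.
\]
This proves the claim. For every $s'$, the same recursion gives $\|\dot u_k\|_{s'}\leq C_{s'}\theta_k^{2\ell+1}$. By interpolation, $u_k$ converges in every norm to a zero of $\Phi$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s5}
\subsection{Approximation of the data}
The next lemma is a form of the trace theorem on Lipschitz domains \cite[\S7]{MMS}. We recall the proof because we need a uniform constant.

\begin{lemma}\label{whitney}
Let $\Omega\subset\R^d$ be a Lipschitz domain with compact boundary and let $u\in C_0^\infty(\R^d)$. Then
\[
\inf_{\vartheta\in C_0^\infty(\Omega)}\|u-\vartheta\|_{H^{k+1}(\Omega)}\leq C\sum_{|\alpha|\leq k}|\nabla^\alpha u|_{H^{1/2}(\partial\Omega)},
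\]
where $C$ depends only on $k$ and on the Lipschitz character of $\Omega$.
\end{lemma}

\begin{proof}
The case $d=1$ is clear. For $d=2$, a partition of unity reduces the problem to $\Omega=\{x_2>\gamma(x_1)\}$. Let $\mathsf P_y$ be the Taylor polynomial of degree $k$ of $u$ at $\bar y=(y,\gamma(y))$, and put $u_\alpha(y)=\nabla^\alpha u(\bar y)$. Let $\delta(x)$ be a regularized distance to the boundary \cite{St}, and let $\rho$ be a test function of integral one. Put
\[
\widetilde u(x)=\int\delta^{-1}\rho\bigl((y-x_1)/\delta\bigr)\mathsf P_y(x)\,{\rm d}y.
\]
Then $\nabla^i(\widetilde u-u)=O(\delta^{k+1-i})$ for $i\leq k+1$. Thus $u-\widetilde u\in H_0^{k+1}(\Omega)$ once $\widetilde u$ is cut off away from the boundary. Since $\partial_y\mathsf P_y(x)=\sum_{|\alpha|=k}u_\alpha'(y)(x-\bar y)^\alpha/\alpha!$, an integration by parts in $y$ gives, for $i\leq k+1$,
\[
|\nabla^i\widetilde u(x)-(\nabla^i\mathsf P_y)(x)_{|y=x_1}|\leq C\delta^{k-i-1}\sum_{|\alpha|=k}\int_{|s|\leq C\delta}|u_\alpha(x_1+s)-u_\alpha(x_1)|\,{\rm d}s.
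\]
On a strip along the boundary, the squared $L^2$ norm of the right-hand side is at most $C\sum\int s^{-2}\|u_\alpha(\cdot+s)-u_\alpha\|^2{\rm d}s$. The lemma follows.
\end{proof}

\begin{proposition}\label{approx}
Under the hypotheses of Theorem \ref{th1}, there are $D_n\to D$ in $C_b^\infty$, smooth $f_n\to0$ in $H^m(0,1)$, and approximate solutions of \eqref{pot} with $(D_n,F+f_n)$ in place of $(D,F)$, such that the following holds. Their states at $t=0$ converge to that of the data, and the functions that enter $\cN_m(0)$, extended by zero, converge in $L^2(\R^d)$.
\end{proposition}

\begin{proof}
\step1 \emph{The interior.} At $t=0$, the function $B_\ri$ is $C^1$ up to $\Gamma^\ini$ and vanishes there. By Lemma \ref{jets} {\bf i}, $\partial_NB_\ri\neq0$. Let $\varsigma\in C_0^\infty(\R^d)$ equal the sign of $\partial_NB_\ri$ near $\Gamma^\ini$, and put $D_n=D-\varsigma/n$. This changes $B_\ri$ into $B_\ri+\varsigma/n$ and does not affect the interior equation. The zero set $\Gamma_n$ of the new function near $\Gamma^\ini$ lies \emph{inside} $\cI^\ini$ and converges to $\Gamma^\ini$ in $C^1$. Let $\cI_n\Subset\cI^\ini$ and $\cE_n$ be the regions that it bounds.

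By interior elliptic regularity, the $\phi_\ri^k$, $k\leq m$, are smooth in $\cI^\ini$. For $k>m$ we put $q^{k+1}=0$, and define $\phi_\ri^k$ by solving the $k$-th time derivative of the interior equation on a smooth domain between $\cI_n$ and $\cI^\ini$. Borel's lemma gives smooth $\phi_\ri$ and $q$ with these Taylor series. We define $\Sigma_n$ by $B_\ri+\varsigma/n=0$.

The defect in Newton's law prescribes the Taylor series of $f_n$. By \eqref{transp}, its coefficients of order at most $m-1$ are given by integrals over $\cI_n$ and $\Gamma_n$. The boundary integrands converge in $H^1$ near $\Gamma^\ini$, so these coefficients tend to $0$ by Definition \ref{cc} {\bf iii}. The higher coefficients can be attained with an arbitrarily small $H^m$ norm, since $t^k\vartheta(t/\rho)$ has norm $O(\rho^{k-m+1/2})$ for a cut-off function $\vartheta$.

\step2 \emph{The exterior.} For large $n$, the surface $\Sigma_n$ is noncharacteristic for $G_\re$. There is therefore a smooth $\phi^\sharp$ which has the same Cauchy data as $\phi_\ri$ on $\Sigma_n$ and solves the exterior equation up to an error flat on $\Sigma_n$. By Lemma \ref{jets} {\bf ii}, for $|\alpha|\leq m$,
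\[
\partial^\alpha\phi^\sharp=\Xi^n_\alpha\ \mbox{ on }\{0\}\times\Gamma_n,\qquad\partial^\alpha\phi_\re=\Xi_\alpha\ \mbox{ on }\{0\}\times\Gamma^\ini.
\]
Here $\Xi_\alpha^n$ and $\Xi_\alpha$ are terms of weight $m-2$ in $\phi_\ri$ (or $\phi_\ri$ itself if $\alpha=0$). They differ only through the smooth dependence on $D_n$. They are defined in an interior collar of $\Gamma^\ini$, and there $\Xi_\alpha^n\to\Xi_\alpha$ in $H^1$.

Extend $\phi_\re^k$, $k=0,1$, across $\Gamma^\ini$ with the same regularity. For $\partial^\alpha=\nabla^\beta\dt^k$, the function $\Xi_\alpha-\nabla^\beta\phi_\re^k$ is $H^1$ in the collar and vanishes on $\Gamma^\ini$. Extend it by zero to $\cE^\ini$. Its $H^{1/2}(\Gamma_n)$ norm is then bounded by its $H^1$ norm on $\cE_n\setminus\cE^\ini$, which tends to $0$. If $\phi^k_n$ are mollifications of $\phi_\re^k$ converging to it, we deduce that
\[
|\nabla^\beta(\dt^k\phi^\sharp-\phi_n^k)|_{H^{1/2}(\Gamma_n)}\to0\qquad(|\beta|\leq m-k).
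\]
Apply Lemma \ref{whitney} to a cut-off of $\dt^k\phi^\sharp-\phi_n^k$ at $t=0$. It allows us to correct $\phi_n^k$ by a test function that is $o(1)$ in $H^{m+1-k}(\cE_n)$, so that the result equals $\dt^k\phi^\sharp$ near $\Gamma_n$.

We define the higher time derivatives by the exterior equation and use Borel's lemma again. At the points of $\{0\}\times\Gamma_n$, the resulting function has the same Taylor series as $\phi^\sharp$. We thus have an approximate solution. The stated convergence follows from the continuity of products in Sobolev spaces.
\end{proof}

\subsection{Uniqueness}
Consider two classical solutions $(\phi,q)$ and $(\widetilde\phi,\widetilde q)$ with the same data. It is enough to show that they coincide for small $t$. We denote differences by $\delta$ and averages by a bar, and put $\psi=\delta\phi$. The interior velocity at $t=0$ solves a Neumann problem determined by the data, so we may assume $\psi(0)=0$. We have
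\[
\delta H=\mathsf a\cdot\delta q,\qquad\beta:=\delta B=\overline V\psi+\delta H,
\]
where $\mathsf a$ is an average of $\partial_qH$, of class $C^2$ and compactly supported in $x$.

Let $X=\overline V+b\cdot\nabla$ be the smooth field $X_\re$ built in Section \ref{s3} for the initial state. Let $\varsigma$ be the sign of $\partial_NB$, which is the same on both sides by Lemma \ref{jets} {\bf i}. Since $X\cdot\bn>0$, the Lipschitz functions $\varsigma B$ and $\varsigma\widetilde B$ increase along $X$ in a collar of $\Gamma^\ini$, for small $t$. Put
\[
\chi=\int_0^11_{\{\varsigma(B+s\beta)>0\}}\,{\rm d}s
\]
in this collar, and $\chi=1_{\cE(t)}$ elsewhere. Then $X\chi\geq0$ in the sense of distributions. Since $h=H-1_{\cE(t)}B$, we also have $\delta h=\delta H-\chi\beta$. The difference of the mass equations is
\[
\dt(\chi\beta)+\nabla\cdot(\bar v\chi\beta)-\nabla\cdot(\bar h\nabla\psi)=\mathsf a\cdot\delta\dot q+\Theta,\qquad\Theta=\dt\mathsf a\cdot\delta q+\nabla\cdot(\bar v\,\delta H).
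\]
Multiply it by $\Psi=X\psi+\delta H=\beta+b\cdot\nabla\psi$, and put
\[
\mathsf e=\int\chi\beta^2+\|\psi\|_{H^1}^2+|\delta q|^2+|\delta\dot q|^2.
\]
We have $\overline V\Psi=X\beta+[\overline V,X]\psi-b\cdot\nabla\delta H$, and the commutator is a spatial field with bounded coefficients. Moreover, since $X\chi\geq0$,
\[
\int\chi\beta\,X\beta\leq\frac12\frac{\rm d}{{\rm d}t}\int\chi\beta^2+C\mathsf e.
\]
Therefore
\[
\frac{\rm d}{{\rm d}t}\int\Bigl(\chi\bigl(\tfrac12\beta^2+\beta\,b\cdot\nabla\psi\bigr)+\tfrac12\bar h|\nabla\psi|^2\Bigr)\leq C\mathsf e+\delta\dot q\cdot\int\mathsf a\beta+\int\Theta\,\dt\psi.
\]
Newton's law gives $\cM\delta\ddot q=-\int(1-\chi)\beta\mathsf a+O(\mathsf e^{1/2})$. Adding $\frac12\frac{\rm d}{{\rm d}t}(\cM\delta\dot q\cdot\delta\dot q)$ thus cancels the second term on the right, up to $C\mathsf e$. The last term is integrated by parts in time, using $\|\Theta\|\leq C|\delta q|$ and $\|\dt\Theta\|_{H^{-1}}\leq C\mathsf e^{1/2}$.

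Finally, $\|\psi\|$ is controlled by $\|\nabla\psi\|$ and the $L^2$ norm of $\psi$ outside a large ball, where $\dt\psi=\chi\beta-\bar v\cdot\nabla\psi$. Since $|b|^2\leq\bar h-1/C$ on the support of $\chi$, we obtain $\mathsf e(t)\leq C\int_0^t\mathsf e$. Hence $\mathsf e=0$.

\subsection{Existence and regularity}
\step1 By Propositions \ref{approx} and \ref{smooth}, there are smooth solutions $\phi^n$ on maximal intervals $[0,T_n)$. Apply Proposition \ref{apriori} with the data as reference state, and choose $K$ with $K^2>4C_0\sup_n\cN^n_m(0)^2+1$. Together with \eqref{holder}, a continuity argument gives $T>0$ such that, for large $n$ and $t<\min(T,T_n)$, the solution is $\delta$-close to the data and
\begin{equation}\label{unif}
\cN_m^n(t)\leq K,\qquad\int_0^t(\cT_m^n)^2\leq C(K).
\end{equation}

Suppose that $T_n\leq T$. By \eqref{holder}, the state has a nondegenerate limit as $t\to T_n$. Take this limit as reference state. Proposition \ref{apriori} and Gronwall's lemma show, by induction on $k$, that every $\cN_k^n$ is bounded near $T_n$. The solution is then smooth up to $T_n$, and Proposition \ref{smooth} continues it. This contradiction shows that $T_n>T$.

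\step2 By \eqref{unif} and \eqref{added}, the functions $\dt^{m+1}\phi^n_\ri$ and $(q^n)^{(m+2)}$ are bounded in $L^2$. Hence $\partial^2\phi^n$ is equicontinuous on each side. A subsequence converges to a classical solution with the given data, with $\cN_m\leq K$ and $q\in H^{m+2}(0,T)$.

Write $\Gamma^n(t)$ as a normal graph over a smooth $\underline\Gamma$ close to $\Gamma^\ini$. The first derivatives of this graph are smooth functions of $\partial B_\re$. The derivatives of order $m$ of the graph, and of the traces of $(\zeta,v)$, are therefore terms of weight $m-1$ in $\phi_\re^n$. They are bounded in $L^2$ by \eqref{prod} and \eqref{unif}. This proves {\bf ii}.

At every time, the derivatives of order at most $m$ converge weakly in $H^1$, so their traces converge strongly in $L^p$, $p<\infty$. Consequently the solution satisfies the conditions of Definition \ref{cc} at every time.

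\step3 It remains to prove continuity in time, which we do by the energy argument of \cite[Chapter 2]{Maj}. All functions are extended by zero. The derivatives of $\phi$ of order $1,\ldots,m$ are continuous with values in $L^2$, by the bounds above. Let $S=\partial^{m+1}\phi$, and let $S'$ be obtained by restricting its last slot to spatial vectors. Then $S_\re$ and $S'_\ri$ are weakly continuous. By the equations, $G\cdot S$ is strongly continuous.

For each small $\eps$, the inequality \eqref{sharp} applies to $\phi^n$ on an interval $[0,T_\eps]$. By \eqref{unif}, the strong convergence at $t=0$ and lower semicontinuity, the limit satisfies $E(t)\leq E(0)+C\eps+C_*t$, with $C$ independent of $\eps$. Together with weak continuity, this gives
\[
\limsup_{t\to0}\bigl(\|\Pi_\eps^{\otimes m}(S_\re(t)-S_\re(0))\|^2+\|\Pi_\eps^{\otimes m}(S'_\ri(t)-S'_\ri(0))\|^2\bigr)\leq C\eps.
\]
In the exterior we now use \eqref{tensor}. In the interior we use its variant
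\[
|S'|\leq C(|\Pi_\eps^{\otimes m}S'|+|G_\ri\cdot S|).
\]
It is enough to check this variant for $\Pi$. Subtracting a multiple of ${\rm d}t^{\otimes(m+1)}$ from $S$ changes neither $S'$ nor $G_\ri\cdot S$. We may thus assume that $S(Z,\ldots,Z)=0$ for some $Z\in\bn^\perp$ with $Z^0=1$. By symmetry, $\Pi^{\otimes m}S'$ then controls $\Pi^{\otimes m}S$, and \eqref{tensor} applies.

Letting $\eps\to0$, we obtain strong continuity at $t=0$. By Step 2 and uniqueness, the argument can be restarted at any time. The class of problems is invariant under $(t,\phi)\mapsto(-t,-\phi)$, which gives continuity from the left. This proves {\bf i} and completes the proof of Theorem \ref{th1}. \qed

\section{Rotational flows: proof of Theorem \ref{th2}}\label{s6}
\step1 \emph{The data.} Let $\cI^\ini$ be the unit disc. Take $H=1$, $D=2-\frac78|x|^2$ near the closed disc, and $\phi_\ri=\frac12x_1x_2$. Then $\phi_\ri$ solves the interior equation, $B_\ri=|x|^2-1$, and $w=x_1x_2$ on the unit circle. As in Step 2 of the proof of Proposition \ref{approx}, we complete $\phi_\ri$ into an approximate solution. We keep $h^\ini$, and add to the exterior velocity a smooth field that is flat on $\Gamma^\ini$ and has bounded support. This does not affect \eqref{nd} or the compatibility conditions. We choose this field so that, near $x_0=(1,0)$, the potential vorticity $\varpi=\curl v/h$ is
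\[
\varpi^\ini=\exp\bigl(-1/(1-h^\ini)\bigr)\quad\mbox{in }\cE^\ini.
\]
This is achieved by a field tangent to the concentric circles, obtained by integrating radially from $\Gamma^\ini$. In the disc, $\varpi^\ini=0$.

Suppose that a solution as in the statement exists. Then $(h,v)$ is $W^{3,p}$ for all $p<\infty$, hence $C^2$, on each side of $\Sigma$. The field $v$ is Lipschitz and $\varpi$ is transported by it, so $\varpi$ is continuous.

We work near $(0,x_0)$. Let $\widetilde h,\widetilde v\in H^4\cap C^2$ be Stein extensions \cite{St} of $h_\re,v_\re$ across $\Sigma$. Put $z=1-\widetilde h$ and $\widetilde V=\dt+\widetilde v\cdot\nabla$, so that the interior region is $\{z<0\}$. Write $\partial_s=N^\perp\cdot\nabla$. The data determine the following values at $(0,x_0)$, which we read off from the approximate solution:
\begin{equation}\label{values}
\widetilde Vz=0,\qquad\partial_s\widetilde Vz=2,\qquad\widetilde V^2z=1,\qquad N\cdot\partial_sv=\tfrac12.
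\end{equation}
Let $\widetilde\varpi$ be $\varpi^\ini$ transported by the flow $\varphi_t$ of $\widetilde v$. It is $C^2$, and $H^3$ in $x$ at each time.

\step2 \emph{An identity in the interior.} Write $\widetilde v-v_\ri=zA$ with $A\in C^1$. Since $V\varpi=0$ on each side, and $\widetilde Vz\neq0$ on a dense subset of $\Sigma$, the gradient of $\varpi$ has no jump. The differences of the two mass equations and of the two vorticities therefore give
\begin{align*}
(1-z)A\cdot\nabla z+z\nabla\cdot A&=\widetilde Vz+o(z),\\
A\cdot\nabla^\perp z+z\curl A&=-z\varpi+o(z).
\end{align*}
Thus $A=(\widetilde Vz)Y+zA_1$, where $Y=\nabla z/|\nabla z|^2$ and $A_1$ is continuous. Call a point of $\Sigma$ \emph{grazing} if $\widetilde Vz=0$ there. At such a point $A=0$, and the terms of order $z$ give
\[
2A_1\cdot\nabla z=-Y\cdot\nabla\widetilde Vz,\qquad 2A_1\cdot\nabla^\perp z=|\nabla z|^{-1}\partial_s\widetilde Vz-\curl v.
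\]
A direct computation gives
\begin{align*}
[\widetilde V,Y]\cdot\nabla z&=-Y\cdot\nabla\widetilde Vz,\\
[\widetilde V,Y]\cdot\nabla^\perp z&=|\nabla z|^{-1}\partial_s\widetilde Vz-N\cdot\partial_sv-N^\perp\cdot\partial_Nv.
\end{align*}
Since $\curl v=N^\perp\cdot\partial_Nv-N\cdot\partial_sv$, we get at grazing points
\begin{equation}\label{graze}
\tfrac12[\widetilde V,Y]-A_1=-|\nabla z|^{-1}(N\cdot\partial_sv)N^\perp.
\end{equation}
Put $\lambda=Y\cdot\nabla\widetilde\varpi$. From $\widetilde V\widetilde\varpi=0$ and $V_\ri=\widetilde V-zA\cdot\nabla$, we obtain in the interior
\begin{equation}\label{K}
V_\ri\bigl(\widetilde\varpi+\tfrac12z^2\lambda\bigr)=z^2\mathcal K,\qquad\mathcal K=\tfrac12V_\ri\lambda-\lambda A\cdot\nabla z-A_1\cdot\nabla\widetilde\varpi.
\end{equation}
The function $\mathcal K$ is continuous, and $\widetilde V\lambda=[\widetilde V,Y]\cdot\nabla\widetilde\varpi$. By \eqref{graze}, at grazing points
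\[
\mathcal K=-|\nabla z|^{-1}(N\cdot\partial_sv)\,\partial_s\widetilde\varpi,\qquad V_\ri^2z=\widetilde V^2z.
\]

\step3 \emph{A grazing trajectory.} Let $\mathcal Z(t,a)=z(t,\varphi_t(a))$. By \eqref{values}, it is strictly convex in $t$. By the implicit function theorem, for each small $t_*>0$ there is $a_*$ near $x_0$ with $\mathcal Z=\dt\mathcal Z=0$ at $(t_*,a_*)$. The point $\sx_*=(t_*,\varphi_{t_*}(a_*))$ is grazing, and $\mathcal Z(0,a_*)>0$.

Hence $\nabla\varpi^\ini(a_*)$ is a nonzero multiple of $\nabla_a\mathcal Z(0,a_*)$. On the other hand,
\[
\nabla_a\mathcal Z(t_*,a_*)=\nabla_a\mathcal Z(0,a_*)+t_*\nabla(\widetilde Vz)(0,a_*)+o(t_*).
\]
By \eqref{values}, this vector is not parallel to $\nabla_a\mathcal Z(0,a_*)$ if $t_*$ is small. This means that $\partial_s\widetilde\varpi(\sx_*)\neq0$, and so $\mathcal K(\sx_*)\ne0$. We fix such a $t_*$.

\step4 \emph{Loss of regularity.} Put $t_1=2t_*$ and $\delta(a)=-\min_{[0,t_1]}\mathcal Z(\cdot,a)$. Near $a_*$, the function $\delta$ is $C^1$ with nonzero gradient, and $\delta(a_*)=0$. Follow the trajectory of the true velocity $v$ backward from $(t_1,\varphi_{t_1}(a))$.

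If $\delta(a)\leq0$, it never enters the interior, so $\varpi=\widetilde\varpi$ along it. If $\delta(a)>0$ is small, it crosses $\Sigma$ near $\sx_*$ with $|\dot z|\simeq\delta^{1/2}$. Since $\ddot z\simeq1$, it stays in the interior for a time $\simeq\delta^{1/2}$, during which $\int z^2{\rm d}t\simeq\delta^{5/2}$. At all other times it lies in the exterior. As $\varpi$ is constant along it, \eqref{K} shows that
\[
|\widetilde\varpi-\varpi|(t_1,\varphi_{t_1}(a))\simeq\max(\delta(a),0)^{5/2}.
\]
Now $\varphi_{t_1}(a_*)\in\cE(t_1)$, so $(\widetilde\varpi-\varpi)(t_1)$ is $H^3$ near this point. It vanishes on one side of a $C^1$ curve, and is comparable to $\rho^{5/2}$ on the other side, where $\rho$ is the distance to the curve. By Hardy's inequality, its quotient by $\rho^3$ is square integrable. But $\rho^{-1/2}$ is not. This contradiction proves Theorem \ref{th2}. \qed

\end{document}
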